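\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{{\epsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\wtg}{{\widetilde g}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Manifold--like continua and Bing's theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

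\begin{abstract}
Let $M$ be a closed $n$-manifold. We show that a homogeneous $M$-like continuum which contains an $n$-cell is an inverse limit of coverings of $M$ by itself. For the circle this is a theorem of Bing. The proof strengthens the theorem of Clark, Hurder and Lukina that manifold-like matchbox manifolds are weak solenoids: no smoothness is needed, and the approximating manifolds may have arbitrary singularities in codimension two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

By a \emph{continuum} we mean a non-empty metric space that is compact and connected. Following Alexandroff \cite{Al}, one compares a continuum with simpler spaces by means of maps with small fibers.

\begin{defn}
An \emph{$\e$-map} is a continuous surjection whose fibers all have diameter less than $\e$. Given a class $\cY$ of compact metric spaces, a continuum is \emph{$\cY$-like} if for each $\e>0$ it admits an $\e$-map onto a member of $\cY$. If $\cY=\{Y\}$ we say that it is \emph{$Y$-like}.
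\end{defn}

Let $\cM(n)$ be the class of closed connected topological manifolds of dimension $n\geq 1$. Eilenberg \cite{Ei} constructed approximate left inverses for $\e$-maps, Marde\v{s}i\'c and Segal \cite{MS} related $\e$-maps to inverse limits, and Ferry \cite{Fe} deformed $\e$-maps between high-dimensional manifolds to homeomorphisms. For continua which are not locally connected, the model result concerns \emph{homogeneous} spaces, those on which the homeomorphism group is transitive.

\begin{thm}[Bing \cite{Bing}]\label{thm-bing}
If a homogeneous $\mS^1$-like continuum contains an arc, then it is an inverse limit of covering maps $\mS^1\to\mS^1$.
\end{thm}

Two classes of spaces enter into the known extensions of this theorem. A \emph{weak solenoid} of dimension $n$ is a space homeomorphic to the inverse limit of a sequence of covering maps $M_{\ell+1}\to M_\ell$, with $M_\ell\in\cM(n)$ for $\ell \geq 0$. We allow coverings of degree one, so that closed manifolds are included. The solenoid is \emph{regular} if the sequence can be chosen with every $M_\ell\to M_0$ a regular covering. McCord \cite{McC} showed that regular solenoids are homogeneous, and Fokkink and Oversteegen \cite{FO} showed that homogeneous weak solenoids are regular.

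A \emph{matchbox manifold} of dimension $n$ is a continuum which is locally the product of $\mR^n$ with a compact totally disconnected space. It is \emph{smooth} if the charts can be chosen so that the changes of coordinates are $C^\infty$ along the leaves, with continuous derivatives. It is \emph{equicontinuous} if leaves which start close together stay close together; see Definition~\ref{def-equi}. The following results are due to Clark and Hurder, and to Clark, Hurder and Lukina.

\begin{thm}\label{thm-known}
Let $\fM$ be a smooth matchbox manifold of dimension $n$.
\begin{enumerate}
\item \cite[Theorems 1.2, 1.4]{CH} $\fM$ is equicontinuous if and only if it is a weak solenoid. If $\fM$ is homogeneous, then it is a regular solenoid.
\item \cite[Theorem 1.5]{CHL1} If $\fM$ is $\cM(n)$-like, then it is equicontinuous.
\item \cite[Theorem 1.9]{CHL2} If $\fM$ is $M$-like, where $M\in\cM(n)$ is aspherical and satisfies the Borel Conjecture, then $\fM$ is an inverse limit of coverings $M\to M$.
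\end{enumerate}
\end{thm}

For general $M$, the conclusion obtained in \cite[Theorem 1.8]{CHL2} is that the terms of the inverse limit have the same fundamental group as $M$.

Theorem~\ref{thm-known} has three hypotheses with no counterpart in Theorem~\ref{thm-bing}: a given local product structure, smoothness, and a restriction on $M$. The purpose of this paper is to remove all three. From now on, no matchbox manifold is assumed to be smooth. We also enlarge the class of targets.

\begin{defn}
Let $\cN(n)$ be the class of compact metric spaces $Y$ having a closed subset $\Sigma$ of dimension at most $n-2$ such that $Y-\Sigma$ is an $n$-manifold, possibly disconnected and possibly with boundary.
\end{defn}

For instance, $\cN(n)$ contains every finite union of $n$-simplices in a simplicial complex in which no $(n-1)$-simplex is a face of more than two of them.

\begin{thm}\label{thm-main1}
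For a matchbox manifold $\fM$ of dimension $n$, the following are equivalent:
\begin{enumerate}
\item $\fM$ is $\cM(n)$-like;
\item $\fM$ is $\cN(n)$-like;
\item $\fM$ is equicontinuous;
\item $\fM$ is a weak solenoid of dimension $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-homog}
Every homogeneous matchbox manifold is a regular solenoid.
\end{cor}

Clark and Hurder obtained this strong form of a conjecture of Fokkink and Oversteegen \cite[Conjecture 4]{FO} under the smoothness assumption.

Next we dispense with the product structure. Let $D\subset\mR^n$ be the closed unit ball. A continuum $X$ is \emph{uniformly covered by $n$-cells} if there is a set $\cE$ of embeddings $D\to X$, compact in the uniform topology, with $\{e(0)\mid e\in\cE\}=X$. Nothing is assumed about how these cells meet.

\begin{thm}\label{thm-main2}
A continuum is a weak solenoid of dimension $n$ if and only if it is $\cM(n)$-like and uniformly covered by $n$-cells.
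\end{thm}

The third result answers \cite[Problem 1.4]{CHL2} for matchbox manifolds of the same dimension as $M$.

\begin{thm}\label{thm-main3}
Let $M\in\cM(n)$ be arbitrary. A matchbox manifold of dimension $n$ is $M$-like if and only if it is an inverse limit of coverings $M\to M$.
\end{thm}

Together, these results give Bing's theorem in every dimension.

\begin{thm}\label{thm-main4}
Let $X$ be a homogeneous continuum which contains an $n$-cell. If $X$ is $\cM(n)$-like, then it is a regular solenoid. If $X$ is $M$-like for some $M\in\cM(n)$, then it is also an inverse limit of coverings $M\to M$.
\end{thm}

The dimensions in these statements are optimal. An $(n-1)$-cell is not enough in Theorem~\ref{thm-main4}. Theorem~\ref{thm-main1} fails if $\Sigma$ may have dimension $n-1$, and it fails for $\cM(m)$-like spaces for every $m>n$. The definition of manifold-like in \cite{CHL1} does not tie $m$ to the dimension of the leaves, although the proof there takes $m=n$; our examples show that this is necessary.

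Section~\ref{sec-concepts} collects definitions and tools. Section~\ref{sec-cells} produces a local product structure from a compact family of cells. Section~\ref{sec-equi} proves equicontinuity by means of a mod $2$ count of the sheets shared by two plaques. Section~\ref{sec-solenoid} constructs the tower of coverings, and Section~\ref{sec-Mlike} identifies its terms. The examples are in Section~\ref{sec-examples}. Appendix~\ref{appendix} contains the proof of Proposition~\ref{prop-cover}, the one place where controlled topology is used.

\section{Matchbox manifolds and $\e$-maps}\label{sec-concepts}

We write $D_r$ and $B_r$ for the closed and open balls of radius $r$ about $0\in\mR^n$, so that $D=D_1$. The open ball about a point $x$ of a metric space is $B(x,r)$.

\subsection{Matchbox manifolds}

\begin{defn}
A \emph{box} in a space $X$ is an open embedding $\vp\colon\mR^n\times T\to X$, where $T$ is compact, metrizable and totally disconnected. A \emph{matchbox manifold of dimension $n$} is a continuum covered by the images of such boxes.
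\end{defn}

Let $U$ be the image of $\vp$, and write $\vp^{-1}=(\lambda,\pi)$. The fibers of $\pi$ are the \emph{plaques}. Note that $\pi$ is constant on each connected subset of $U$. An \emph{atlas} is a finite family of boxes $\vp_i$ such that the sets $\vp_i(B_1\times T_i)$ cover $\fM$. We put $K_i(r)=\vp_i(D_r\times T_i)$ and $K_i=K_i(1)$.

\begin{defn}\label{def-equi}
$\fM$ is \emph{equicontinuous} if for each $\e>0$ there is $\delta>0$ with this property: for every path $\gamma\colon[0,1]\to\fM$ and every $y\in B(\gamma(0),\delta)$, there is a path $\gamma'$ starting at $y$ with $d(\gamma(s),\gamma'(s))<\e$ for all $s$.
\end{defn}

This formulation avoids convex charts. For smooth $\fM$ it is equivalent to equicontinuity of the holonomy pseudogroup, since by Theorems~\ref{thm-known}(1) and~\ref{thm-main1} both conditions characterize weak solenoids.

\subsection{Three classical theorems}

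\begin{thm}[Effros \cite{Ef}]\label{thm-effros}
Let $X$ be a homogeneous continuum and $G$ its homeomorphism group. For each $x\in X$, the map $G\to X$, $h\mapsto h(x)$, is open. Consequently, for each $\e>0$ there is $\delta>0$ such that any point can be carried to any $\delta$-close point by a homeomorphism $\e$-close to the identity.
\end{thm}

\begin{thm}[Michael \cite{Mi}]\label{thm-michael}
A continuous open surjection from a completely metrizable space onto a compact, metrizable, totally disconnected space has a continuous section.
\end{thm}

\begin{thm}[Edwards and Kirby {\cite[Theorem 5.1]{EK}}]\label{thm-EK}
Let $C\subset O\subset\mR^n$, with $C$ compact and $O$ open. To each embedding $\theta\colon O\to\mR^n$ in some compact-open neighborhood of the inclusion, one can assign a homeomorphism $\Theta$ of $\mR^n$, supported in a fixed compact subset of $O$, with $\Theta=\theta$ on $C$. The assignment is continuous and takes the inclusion to the identity.
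\end{thm}

\subsection{Approximate factorization}

The next lemma goes back to \cite{Ei}.

\begin{lemma}\label{lem-factor}
Let $a\colon X\to Q$ be a map from a continuum to $\mR^n$ or to a closed manifold. For each $\sigma>0$ there is $\e>0$ such that for every $\e$-map $f\colon X\to Y$ onto a metric space, there is a map $g\colon Y\to Q$ with $d(gf,a)<\sigma$.
\end{lemma}

\begin{proof}
Let $Q$ be a Euclidean space, and choose $\e$ so that $a$ takes $\e$-close points to $\sigma$-close points. Cover $Y$ by finitely many non-empty open sets $O_k$ whose preimages have diameter less than $\e$. Choose $x_k\in f^{-1}(O_k)$ and a subordinate partition of unity $\{\rho_k\}$, and put $g=\sum\rho_k\,a(x_k)$. The other case follows, as a closed manifold is a Euclidean neighborhood retract.
\end{proof}

\subsection{Degree modulo two}\label{subsec-degree}

We use \v{C}ech cohomology with coefficients in $\mZ/2$. Let $Z$ be a locally compact separable metric space, with a closed subset $\Sigma$ of dimension at most $n-2$ whose complement is an $n$-manifold. The exact sequence of the pair gives $H^n_c(Z)\cong H^n_c(Z-\Sigma)$. So $H_c^n(Z)$ has a preferred basis, with one element $[C]$ for each component $C$ of $Z-\Sigma$ without boundary. If $Z-\Sigma$ has no boundary, we call $Z$ a \emph{cycle}, and we let $\int_Z$ be the linear form equal to $1$ on every basis element.

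Let $a\colon Z\to Q$ be a map from a cycle. Suppose that $w\in Q$ has a neighborhood homeomorphic to $\mR^n$, and that $a^{-1}(w)$ is compact. With $\mu_w$ the generator of $H^n(Q,Q-w)$, set $\deg(a,w)=\int_Z a^*\mu_w$. The usual properties hold:
\begin{itemize}
\item the degree is zero if $w\notin a(Z)$, and is locally constant in $w$ if $a$ is proper;
\item it is unchanged by restriction to a neighborhood of $a^{-1}(w)$, and by composition with an open embedding;
\item it is unchanged by a homotopy during which the preimage of $w$ stays in a compact set.
\end{itemize}

Now let $W$ be open in $Y\in\cN(n)$, and let $a\colon P\to W$ be a proper map from an $n$-manifold without boundary. Let $c(a)$ be the set of interior points $w$ of the manifold $W-\Sigma$ with $\deg(a,w)=1$. It is the union of those components $C$ without boundary for which $\int_P a^*[C]=1$. Its formation commutes with restriction to open subsets of $W$. Its closure $Z$ in $W$ is a cycle contained in $a(P)$. We have $\int_Pa^*\omega=\int_Z\omega$ for all $\omega\in H^n_c(W)$, as one checks on the basis. Hence, for a proper map $g$ from $W$ to an open ball in $\mR^n$, and any $u$ in that ball,
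\begin{equation}\label{eq-comp}
\deg(ga,u)=\deg(g|Z,u).
\end{equation}

\section{Continua covered by cells}\label{sec-cells}

We first show that nothing can branch off an $n$-cell in an $\cM(n)$-like continuum.

\begin{lemma}\label{lem-nobranch}
Let $X$ be $\cM(n)$-like and let $e\colon D\to X$ be an embedding. A continuum $C\subset X-e(\partial D)$ which meets $e(D)$ is contained in $e(D)$.
\end{lemma}

\begin{proof}
Suppose that $e(u)\in C$ and $z\in C-e(D)$. Choose $\sigma>0$ with $|u|+2\sigma<1$, and enlarge $C$ by adding $e(u+D_{2\sigma})$. Extend $e^{-1}$ to a map $X\to\mR^n$ and apply Lemma~\ref{lem-factor}. For small $\e$ we obtain an $\e$-map $f\colon X\to M\in\cM(n)$ and a map $g\colon M\to\mR^n$ with
\[
|gfe-\id|<\sigma,\qquad f(C)\cap fe(\partial D)=\emptyset,\qquad f(z)\notin fe(D).
\]
The set $W=g^{-1}(u+B_\sigma)$ misses $fe(\partial D)$, and a linear homotopy shows that $\deg(gfe,u)=1$. By \eqref{eq-comp} there is $w\in W$ with $\deg(fe,w)=1$. Then $w=fe(v)$ with $|v-u|<2\sigma$, so $w\in f(C)$. But the degree of $fe$ is constant on the connected set $f(C)$, and it vanishes at $f(z)$. This is a contradiction.
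\end{proof}

The use of a selection theorem in the next proof follows an idea of Dyer and Hamstrom \cite{DH}.

\begin{prop}\label{prop-matchbox}
An $\cM(n)$-like continuum $X$ which is uniformly covered by $n$-cells is a matchbox manifold of dimension $n$.
\end{prop}

\begin{proof}
Let $\cE$ be the compact family of cells, and fix $x_0\in X$. By compactness, for each $0<s\leq1$ the distance $d(e(0),e(v))$ has a positive lower bound for $e\in\cE$ and $|v|\geq s$. So there is a closed ball $K$ about $x_0$ which misses $e(\partial D)$ whenever $e(0)\in K$. By Lemma~\ref{lem-nobranch}, the component $Q$ of $K$ containing $e(0)$ then lies in $e(B_1)$. As $\cE$ is equicontinuous, we can choose $s>0$, and then a smaller closed ball $O$ about $x_0$, so that
\begin{equation}\label{eq-smallcell}
e(D_s)\subset\Int K\quad\text{and}\quad Q\cap O\subset e(B_s)\qquad\text{whenever } e(0)\in Q\cap O.
\end{equation}

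Let $T$ be the set of components of $K$ that meet $O$, topologized as a subspace of the space of components of $K$. It is compact, metrizable and totally disconnected. Let $\cG\subset T\times C(D,X)$ consist of the pairs $(Q,a)$ such that $a$ is an embedding into $\Int K$ and $Q\cap O\subset a(B_1)$. For such a pair $a(D)\subset Q$. The projection $\cG\to T$ is onto, by \eqref{eq-smallcell}.

The space $\cG$ is completely metrizable, as it is a $G_\delta$ set. Indeed, the embeddings into $\Int K$ form a $G_\delta$ set. The remaining condition says that $Q\cap O$ misses $a(\partial D)$ and lies in the open $1/m$-neighborhood of $a(D)$ for every $m$. Each of these is an open condition, since $Q\cap O$ is upper semicontinuous in $Q$.

We claim that $\cG\to T$ is open. Let $(Q,a)\in\cG$ and $Q_k\to Q$. It suffices to find, along a subsequence, maps $a_k\to a$ with $(Q_k,a_k)\in\cG$. Choose $e_k\in\cE$ with $e_k(0)\in Q_k\cap O$, and pass to a subsequence with $e_k\to e\in\cE$. Then $e(0)\in Q\cap O$, so $a(D)\subset Q\subset e(B_1)$. Put $j=e^{-1}a$ and $a_k=e_kj$. These embeddings converge to $a$, so for large $k$ their images lie in $\Int K$. Suppose that $Q_k\cap O\not\subset a_k(B_1)$ for infinitely many $k$. As $Q_k\subset e_k(D)$, there are points $v_k\in D-j(B_1)$ with $e_k(v_k)\in Q_k\cap O$. The set $j(B_1)$ is open by invariance of domain, so a limit point $v$ of the $v_k$ lies outside it. But $e(v)\in Q\cap O\subset ej(B_1)$, a contradiction. The claim follows.

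Theorem~\ref{thm-michael} now gives a section $Q\mapsto(Q,a_Q)$. The map $\psi(u,Q)=a_Q(u)$ is a continuous injection of the compact space $D\times T$, hence an embedding, and $\psi(B_1\times T)\supset O$. Choose a neighborhood of $\psi^{-1}(x_0)$ in $\psi^{-1}(\Int O)$ which is the product of an open ball and a clopen set. The restriction of $\psi$ to it gives a box about $x_0$.
\end{proof}

\begin{lemma}\label{lem-homcells}
A homogeneous continuum $X$ which contains an $n$-cell is uniformly covered by $n$-cells.
\end{lemma}

\begin{proof}
Let $e\colon D\to X$ be an embedding, and let $c\colon T\to X$ be a continuous surjection from the Cantor set. The space $\{(t,h)\in T\times G\mid he(0)=c(t)\}$ is completely metrizable. Its projection to $T$ is onto, and is open by Theorem~\ref{thm-effros}. If $t\mapsto(t,h_t)$ is a section, then $\{h_te\mid t\in T\}$ is the required family.
\end{proof}

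\section{Equicontinuous holonomy}\label{sec-equi}

This section is devoted to the following result.

\begin{prop}\label{prop-equi}
An $\cN(n)$-like matchbox manifold $\fM$ of dimension $n$ is equicontinuous.
\end{prop}

The method of \cite{CHL1} is to show that the image of a plaque contains a ball of the target, and then to lift paths. In a singular target, a plaque may cover only some of the sheets through a point. We therefore count the sheets that two plaques have in common, and show that the parity of this count is preserved along the leaves.

\subsection{Metric estimates}

Fix an atlas $\{\vp_i\}$. Choose $\rho>0$ so that:
\begin{itemize}
\item[(R1)] if $x\in K_i$, then $B(x,3\rho)\subset K_i(3/2)$;
\item[(R2)] if $x\in K_i\cap K_j$, then two points of $B(x,3\rho)$ lie in the same plaque of $\vp_i$ if and only if they lie in the same plaque of $\vp_j$.
\end{itemize}
Condition (R2) holds for small $\rho$, because two such points in one plaque of $\vp_i$ are joined by a coordinate segment which stays in $U_j$.

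Let $0<\sigma<\min\{\rho,1/2\}$. Apply Lemma~\ref{lem-factor} to extensions of the maps $\lambda_i|K_i(3)$. We obtain a $\sigma$-map $f\colon\fM\to Y\in\cN(n)$ and maps $g_i\colon Y\to\mR^n$ such that
\begin{equation}\label{eq-gi}
|g_if-\lambda_i|<\sigma\quad\text{on } K_i(3).
\end{equation}
In this section, $o(1)$ denotes a bound which depends only on the atlas and on $\sigma$, and which tends to $0$ with $\sigma$.

\subsection{The overlap of two plaques}

Put $W_i=g_i^{-1}(B_2)$, and $P^i_t=\vp_i(B_3\times\{t\})$ for $t\in T_i$. By \eqref{eq-gi}, the set $f\vp_i(\partial D_3\times T_i)$ misses $W_i$. So $f\colon P^i_t\cap f^{-1}(W_i)\to W_i$ is proper. Let $c^i_t\subset W_i$ be the set associated to this map in Section~\ref{subsec-degree}.

For $t,t'\in T_i$, the closure $Z^i_{t,t'}$ of $c^i_t\cap c^i_{t'}$ in $W_i$ is a cycle, and it is contained in $f(P^i_t)\cap f(P^i_{t'})$. The map $g_i\colon Z^i_{t,t'}\to B_2$ is proper, so
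\[
I_i(t,t')=\deg(g_i|Z^i_{t,t'},u)\in\mZ/2
\]
does not depend on $u\in B_2$.

\begin{lemma}\label{lem-index}
The function $I_i$ is locally constant on $T_i\times T_i$, and equals $1$ on the diagonal. If $I_i(t,t')=1$, then $d(\vp_i(u,t),\vp_i(u,t'))=o(1)$ for all $u\in B_2$.
\end{lemma}

\begin{proof}
The class $g_i^*\mu_0\in H^n_c(W_i)$ is a finite sum of basis elements $[C]$, and $I_i(t,t')$ is the number, modulo $2$, of those $C$ which lie in both $c^i_t$ and $c^i_{t'}$. For each $C$, the pullback of $[C]$ by $f\vp_i$ defines an element of $H^n_c(B_3\times T_i)=C(T_i,\mZ/2)$. This continuous function equals $1$ at $t$ exactly when $C\subset c^i_t$. Hence $I_i$ is locally constant.

By \eqref{eq-comp}, we have $I_i(t,t)=\deg(g_if|P^i_t,0)$. By \eqref{eq-gi} and a linear homotopy, this equals $\deg(\lambda_i|P^i_t,0)=1$.

If $I_i(t,t')=1$ and $u\in B_2$, there is $w\in Z^i_{t,t'}$ with $g_i(w)=u$. Write $w=f\vp_i(v,t)=f\vp_i(v',t')$ with $v,v'\in B_3$. Then $v$ and $v'$ are within $\sigma$ of $u$ by \eqref{eq-gi}, and $d(\vp_i(v,t),\vp_i(v',t'))<\sigma$. The estimate follows by uniform continuity.
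\end{proof}

\begin{lemma}\label{lem-change}
If $\sigma$ is small enough, then $I_i(\pi_ix,\pi_iy)=I_j(\pi_jx,\pi_jy)$ whenever $x\in K_i\cap K_j$ and $d(x,y)<\rho$.
\end{lemma}

\begin{proof}
Let $O=B(x,2\rho)$, and let $W=Y-f(\fM-O)$. This open set satisfies $f^{-1}(W)\subset O$. It lies in $W_i\cap W_j$ by (R1) and \eqref{eq-gi}. It contains the compact set $F=f(\overline{B(x,\rho)})$, since $\sigma<\rho$.

By (R2), the plaques through $x$ of the two boxes have the same intersection $P$ with $O$, and the same is true of the plaques through $y$. Therefore the cycles $Z^i_{\pi_ix,\pi_iy}$ and $Z^j_{\pi_jx,\pi_jy}$ have the same intersection $Z$ with $W$, and $Z\subset f(P)$.

Suppose $w\in Z^i_{\pi_ix,\pi_iy}$ and $g_i(w)=\lambda_ix$. Then $w=f(p)$ for some $p\in P^i_{\pi_ix}$ with $|\lambda_ip-\lambda_ix|<\sigma$, so $w\in F$ when $\sigma$ is small. The same holds for $j$. We must therefore show that
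\begin{equation}\label{eq-twodeg}
\deg(g_i|Z,\lambda_ix)=\deg(g_j|Z,\lambda_jx).
\end{equation}

Let $\kappa(v)=\lambda_j\vp_i(v,\pi_ix)$, defined for those $v$ with $\vp_i(v,\pi_ix)\in B(x,3\rho)$. By (R2) this is an open embedding, and for small $\sigma$ its domain contains $g_i(Z)$. If $w=f(p)\in Z$ with $p\in P$, then both $\kappa g_i(w)$ and $g_j(w)$ are within $o(1)$ of $\lambda_jp$. So the linear homotopy from $\kappa g_i|Z$ to $g_j|Z$ can take the value $\lambda_jx$ at $w$ only if $|\lambda_jp-\lambda_jx|=o(1)$. For small $\sigma$ this forces $w$ into the compact set $Z\cap F$. Since $\kappa(\lambda_ix)=\lambda_jx$, equation \eqref{eq-twodeg} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-equi}}

Let $\beta=o(1)$ exceed the bound in Lemma~\ref{lem-index}. Take $\sigma$ so small that $\beta<\rho$ and Lemma~\ref{lem-change} applies. By Lemma~\ref{lem-index} and compactness, there is $0<\delta<\beta$ such that $I_i(\pi_ix,\pi_iy)=1$ whenever $x\in K_i$ and $d(x,y)<\delta$.

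Given a path $\gamma$, choose $0=s_0<\dots<s_m=1$ and indices $i_k$ with $\gamma([s_k,s_{k+1}])\subset K_{i_k}$. We construct $\gamma'$ inductively, from a given point $\gamma'(0)\in B(\gamma(0),\delta)$. Write $i=i_k$, $x=\gamma(s_k)$ and $y=\gamma'(s_k)$. The inductive hypothesis, which holds for $k=0$, is
\[
d(x,y)<\beta\quad\text{and}\quad I_i(\pi_ix,\pi_iy)=1.
\]
For $s_k\leq s\leq s_{k+1}$, set
\[
\gamma'(s)=\vp_i\Big(\lambda_i\gamma(s)+\frac{s_{k+1}-s}{s_{k+1}-s_k}\,(\lambda_iy-\lambda_ix),\ \pi_iy\Big).
\]
This point is within $o(1)$ of $\vp_i(\lambda_i\gamma(s),\pi_iy)$, which by Lemma~\ref{lem-index} is within $\beta$ of $\gamma(s)$. At $s=s_{k+1}$ the correction term vanishes, so $d(\gamma(s_{k+1}),\gamma'(s_{k+1}))<\beta$. Lemma~\ref{lem-change} then gives the inductive hypothesis for $k+1$.

Thus $d(\gamma(s),\gamma'(s))=o(1)$ for all $s$, with a bound independent of $\gamma$. Given $\e>0$, it remains to choose $\sigma$ so that this bound is less than $\e$. \qed

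\section{Solenoid structure}\label{sec-solenoid}

We now show that an equicontinuous matchbox manifold is a weak solenoid. As in \cite{CH}, the covering manifolds are obtained by collapsing transversals, which are singled out by coding the paths in the leaves. This requires the transversals of different boxes to fit together. In the smooth case that is arranged with triangulations or Voronoi tessellations of the leaves; see \cite{ALM,CHL0}. We use Theorem~\ref{thm-EK} instead, in the manner of Cheeger and Kister \cite{CK}.

\subsection{Coherent transversals}

\begin{prop}\label{prop-bracket}
For any matchbox manifold $\fM$ there are $\eta>0$, a continuous map $(x,z)\mapsto[x,z]\in\fM$ defined for $d(x,z)<\eta$, and an atlas whose boxes have diameter less than $\eta$, such that for all $i$ and all $u,u',t,t'$,
\begin{equation}\label{eq-bracket}
[\vp_i(u,t),\vp_i(u',t')]=\vp_i(u,t').
\end{equation}
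\end{prop}

\begin{proof}
For a box $\vp$, put $b_\vp(x,z)=\vp(\lambda x,\pi z)$. Call two boxes $\vp,\psi$ \emph{compatible at $x$} if $b_\vp=b_\psi$ near $(x,x)$. This is an equivalence relation on the boxes about $x$, and an open condition on $x$. It holds if $\vp^{-1}\psi$ has the product form $(u,t)\mapsto(g(u),h(t))$ near $\psi^{-1}(x)$.

Suppose that $A_j\subset U_j$, for $1\leq j\leq m$, are compact sets such that $\vp_j$ and $\vp_k$ are compatible at each point of $A_j\cap A_k$. The same is then true of suitable compact neighborhoods $A_j^+$. By compactness there is $\eta>0$ such that
\begin{equation}\label{eq-glue}
[x,z]=b_{\vp_j}(x,z)\qquad\text{for } x\in A_j^+,\ d(x,z)<\eta,
\end{equation}
is well defined and continuous. Let $A=\bigcup A_j$. Let $\psi\colon\mR^n\times T\to\fM$ be another box, and $E$ a compact subset of its image. We claim that $\psi$ can be replaced by a box $\psi'$ with the same image which is compatible with $\vp_k$ at each point of $A_k\cap E$, for all $k \leq m$.

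It suffices to construct $\psi'$ over a clopen neighborhood of a given $t_0\in T$, since $T$ has a finite clopen partition subordinate to such neighborhoods. Let $C=\{u\mid\psi(u,t_0)\in A\cap E\}$. Choose a bounded open set $O\supset C$ with $\psi(\overline O\times\{t_0\})\subset\bigcup\Int A_j^+$. For $(u,t)$ near $\overline O\times\{t_0\}$, define
\[
\chi(u,t)=[\psi(u,t_0),\psi(u,t)].
\]
Given $u_0\in\overline O$, choose $j$ with $\psi(u_0,t_0)\in\Int A_j^+$. On a small neighborhood $O'\times T'$ of $(u_0,t_0)$, with $O'$ a ball, we have $\vp_j^{-1}\psi(u,t)=(g(u,t),h(t))$, and therefore
\begin{equation}\label{eq-chi}
\chi(u,t)=\vp_j(g(u,t_0),h(t)).
\end{equation}
Shrink $O'\times T'$ so that $\chi(u,t)\in A_j^+$, and so that the coordinate segment of $\vp_j$ from $\psi(u,t)$ to $\chi(u,t)$ lies in the image of $\psi$. Then $\chi(u,t)=\psi(\theta_t(u),t)$ for a continuous family of maps $\theta_t$, with $\theta_{t_0}$ the inclusion. By \eqref{eq-chi}, each $\theta_t$ is injective on $O'$.

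Cover $\overline O$ by finitely many such balls $O'$. For $t$ near $t_0$, the map $\theta_t$ moves points of $\overline O$ by less than half a Lebesgue number of this cover. Hence $\theta_t\colon O\to\mR^n$ is an embedding. Let $C'\subset O$ be a compact neighborhood of $C$. For $t$ near $t_0$, Theorem~\ref{thm-EK} gives a continuous family of homeomorphisms $\Theta_t$ of $\mR^n$, with $\Theta_{t_0}=\id$ and $\Theta_t=\theta_t$ on $C'$. Set $\psi'(u,t)=\psi(\Theta_t(u),t)$.

If $t$ is close enough to $t_0$, then by compactness every point $x=\psi'(u,t)$ of $A\cap E$ has $u\in\Int C'$. So $\psi'=\chi$ near $(u,t)$. By \eqref{eq-chi}, $\psi'$ is compatible at $x$ with some $\vp_j$ for which $x\in A_j^+$. It is then compatible at $x$ with every $\vp_k$ for which $x\in A_k$. This proves the claim.

Start with any atlas, take for the $A_j$ its sets $K_j$, and apply the claim to its boxes one at a time. At the end, \eqref{eq-glue} defines $[x,z]$ whenever $d(x,z)<\eta$. Every point has a neighborhood of diameter less than $\eta$, inside some $A_j$, which is the image under $\vp_j$ of the product of an open ball and a clopen set. Finitely many of these neighborhoods give the required atlas.
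\end{proof}

\subsection{The tower of coverings}

\begin{prop}\label{prop-solenoid}
An equicontinuous matchbox manifold $\fM$ of dimension $n$ is a weak solenoid of dimension $n$.
\end{prop}

\begin{proof}
Use the atlas of Proposition~\ref{prop-bracket}, and choose a finite clopen partition $\cQ_i$ of each $T_i$. Write $x\sim y$ if, for every $i$, either both points lie outside $K_i$, or both lie in one set $\vp_i(\{u\}\times Q)$ with $u\in D$ and $Q\in\cQ_i$. This is an equivalence relation. There is $0<\eta'<\eta$ such that
\begin{equation}\label{eq-sim}
d(x,z)<\eta'\quad\Longrightarrow\quad x\sim[x,z].
\end{equation}
Indeed, $[x,z]\to x$ uniformly as $d(x,z)\to0$. So if $\eta'$ is small and one of $x,[x,z]$ lies in $K_i$, then $x,z\in K_i(2)$, and $\pi_ix,\pi_iz$ lie in the same member of $\cQ_i$. Now apply \eqref{eq-bracket}.

Call two paths \emph{companions} if $\gamma(s)\sim\gamma'(s)$ for all $s$. Write $x\approx y$ if every path starting at either point has a companion starting at the other. This is an equivalence relation which refines $\sim$. In particular, each $K_i$ is a union of classes, and $\lambda_i$ is constant on each of them.

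The condition $\vp_i(u,t)\approx\vp_i(u,t')$ does not depend on $u\in D$. To see this, suppose it holds for $u$, and let $\gamma$ start at $\vp_i(u',t)$ with $u'\in D$. Precede $\gamma$ by the coordinate segment from $\vp_i(u,t)$, and take a companion starting at $\vp_i(u,t')$. Along the segment the companion stays in $K_i$ with the same coordinate $\lambda_i$, so it arrives at $\vp_i(u',t')$. The rest of it is a companion of $\gamma$. By symmetry, $\vp_i(u',t)\approx\vp_i(u',t')$.

We thus obtain an equivalence relation $\approx_i$ on $T_i$, and its classes are open. For let $x=\vp_i(0,t)$ and $y=\vp_i(0,t')$ be within the distance $\delta$ which Definition~\ref{def-equi} assigns to $\eta'$. A path $\gamma$ from $x$ is $\eta'$-close to a path $\gamma'$ from $y$. By \eqref{eq-sim}, the path $[\gamma,\gamma']$ is a companion of $\gamma$, and it starts at $[x,y]=y$. The same holds with $x$ and $y$ exchanged, so $x\approx y$. Hence $F_i=T_i/{\approx_i}$ is finite and discrete.

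The graph of $\approx$ is a finite union of compact sets, one for each $K_i$. So $N=\fM/{\approx}$ is compact, connected and metrizable. The saturated open set $\vp_i(B_1\times T_i)$ has quotient $B_1\times F_i$. Therefore $N\in\cM(n)$.

Carry out this construction for a sequence of successively finer partitions, with mesh tending to zero. The resulting relations refine one another, so we obtain manifolds $M_\ell$ and maps $M_{\ell+1}\to M_\ell$. In the charts above, these maps have the form $B_1\times F_i^{\ell+1}\to B_1\times F_i^\ell$, the identity times a surjection of finite sets. So they are coverings. The diameters of the classes tend to zero, so the continuous surjection $\fM\to\varprojlim M_\ell$ is injective, and is a homeomorphism.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-main1} and~\ref{thm-main2}}

In Theorem~\ref{thm-main1}, (1) implies (2) trivially. Propositions~\ref{prop-equi} and~\ref{prop-solenoid} show that (2) implies (3) and that (3) implies (4). Finally (4) implies (1), because the projections of an inverse limit of surjections are $\e_\ell$-maps with $\e_\ell\to0$.

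A homogeneous matchbox manifold is equicontinuous: in Definition~\ref{def-equi} take $\gamma'=h\gamma$, with $h$ given by Theorem~\ref{thm-effros}. It is thus a homogeneous weak solenoid, and is regular by \cite{FO}. This proves Corollary~\ref{cor-homog}.

The ``if'' part of Theorem~\ref{thm-main2} follows from Proposition~\ref{prop-matchbox} and Theorem~\ref{thm-main1}. Conversely, a weak solenoid is an $\cM(n)$-like matchbox manifold \cite{McC}. It is uniformly covered by the cells $v\mapsto\vp_i(u+v,t)$, where $u\in D$ and $t\in T_i$. \qed

\section{$M$-like continua}\label{sec-Mlike}

The proof of Theorem~\ref{thm-main3} rests on the next result, proved in Appendix~\ref{appendix}. The essential point is that $\sigma$ does not depend on the covering.

\begin{prop}\label{prop-cover}
For each $N_0\in\cM(n)$ there is $\sigma>0$ with the following property. Let $p_1\colon N_1\to N_0$ be a finite connected covering, let $M\in\cM(n)$, and let $h\colon N_1\to M$ and $g\colon M\to N_0$ be maps with $d(gh,p_1)<\sigma$. Then $p_1$ is a composition of coverings $N_1\to N\to N_0$, where $N$ is homotopy equivalent to $M$. If $n\neq3$, or if $p_1$ is a homeomorphism, then $N$ is homeomorphic to $M$.
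\end{prop}

In dimension three we supplement this with a consequence of the classification of $3$-manifolds.

\begin{lemma}\label{lem-three}
Let $N\in\cM(3)$ be homotopy equivalent to a finite covering of itself of degree greater than one. Then any $M\in\cM(3)$ homotopy equivalent to $N$ is homeomorphic to $N$.
\end{lemma}

\begin{proof}
If $N$ is not orientable, its orientation covering satisfies the same hypothesis. Let $\Gamma$ be the fundamental group of $N$, or of that covering in the non-orientable case. As $\Gamma$ is isomorphic to a proper subgroup of finite index, its rational Euler characteristic vanishes. By the prime decomposition, $\Gamma$ is a free product of $k\geq1$ non-trivial groups $\Gamma_i$. Each is finite, with $\chi(\Gamma_i)\leq1/2$, or else is $\mZ$ or the group of a closed aspherical $3$-manifold, with $\chi(\Gamma_i)=0$. The equation $\sum\chi(\Gamma_i)=k-1$ forces either $k=1$ and $\Gamma$ infinite, or $\Gamma=\mZ/2*\mZ/2$.

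By geometrization, $M$ and $N$ are therefore both aspherical, or both covered by $\mS^2\times\mR$. Closed aspherical $3$-manifolds are determined by their fundamental groups; see \cite[Chapter 2]{AFW}, and \cite{He} for the non-orientable case. There are four closed manifolds covered by $\mS^2\times\mR$, by \cite{To}, and they are distinguished by fundamental group and orientability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main3}]
An inverse limit of coverings $M\to M$ is clearly $M$-like. Conversely, let $\fM$ be $M$-like. By Theorem~\ref{thm-main1} we have $\fM=\varprojlim M_\ell$, with projections $q_\ell$. If $\fM$ is a manifold, we take the constant sequence.

Fix $k$, and let $\sigma$ be given by Proposition~\ref{prop-cover} for $N_0=M_k$. By Lemma~\ref{lem-factor}, there are maps $f\colon\fM\to M$ and $g\colon M\to M_k$ with $d(gf,q_k)<\sigma/2$. By the same lemma, for large $\ell>k$ there is $h\colon M_\ell\to M$ with $hq_\ell$ so close to $f$ that $d(ghq_\ell,q_k)<\sigma$. As $q_\ell$ is onto, $gh$ is $\sigma$-close to the bonding map $M_\ell\to M_k$. Hence that map factors as a composition of coverings $M_\ell\to N\to M_k$, with $N$ as in Proposition~\ref{prop-cover}.

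Repeat the argument with $\ell$ in place of $k$, and continue. The interleaved manifolds form a sequence of coverings with inverse limit $\fM$, and each term is homotopy equivalent to $M$. If $n\neq3$, or if $\fM$ is a manifold, each term is homeomorphic to $M$. In the remaining case infinitely many bonding maps have degree greater than one, and Lemma~\ref{lem-three} gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main4}]
By Lemma~\ref{lem-homcells} and Proposition~\ref{prop-matchbox}, $X$ is a matchbox manifold of dimension $n$. Apply Corollary~\ref{cor-homog} and Theorem~\ref{thm-main3}.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{The dimension of the cell}
The circle of pseudo-arcs $\Psi$ of Bing and Jones \cite{BJ} is homogeneous and $\mS^1$-like, and contains no arc. So $\Psi\times\mT^{n-1}$ is homogeneous and $\mT^n$-like, and contains an $(n-1)$-cell. Its path components are tori and are not dense, so it is not a weak solenoid.

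\subsection{The targets}
Let $\fD$ be the suspension of a Denjoy minimal set, a smooth matchbox manifold of dimension one. Its first integral \v{C}ech cohomology is $\mZ^2$, so it is not a weak solenoid, and by Theorem~\ref{thm-main1} it is not equicontinuous. Projecting paths to $\fD$ shows that $\fM=\fD\times\mT^{n-1}$ is not equicontinuous either.

Being one-dimensional, $\fD$ admits an $\e$-map onto a finite connected graph $G$, for any $\e>0$. Subdivide $G$ finely, and cut it at the midpoints of the edges into stars $S_v$. Suppose that $Y$ is a union of Peano continua $Y_v$, such that distinct $Y_v$ and $Y_w$ meet exactly when $v$ and $w$ are adjacent. By the Hahn--Mazurkiewicz theorem there is a map $G\to Y$ taking each $S_v$ onto $Y_v$. Its fibers are small, so for a fine enough subdivision the composition $\fD\to Y$ is again an $\e$-map.

For $k\geq2$, take for $Y_v$ a $k$-sphere with one hole for each edge at $v$, and glue along the boundary spheres. Then $Y\in\cM(k)$. Hence $\fM$ is $\cM(m)$-like for every $m>n$.

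Alternatively, take the $Y_v$ to be trees, so that $Y$ is a graph with vertices of order at most three. Then $\fM$ admits $\e$-maps onto the polyhedra $Y\times\mT^{n-1}$. These are manifolds outside a set of dimension $n-1$, along which at most three sheets meet.

\appendix

\section{Approximate coverings}\label{appendix}

We prove Proposition~\ref{prop-cover}. On each connected covering of $N_0$, including $N_0$ itself, define the distance between two points to be the infimum of the diameters of the projections of the paths joining them. Balls are then path connected, and the projections are isometries on balls of a radius depending only on $N_0$.

A map $\wtg\colon M\to N$ is a \emph{$\delta$-equivalence} if there are a map $k\colon N\to M$ and homotopies $\wtg k\simeq\id$ and $k\wtg\simeq\id$, such that the tracks of the first, and the images under $\wtg$ of the tracks of the second, have diameter less than $\delta$.

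\subsection{Controlled homotopy equivalence}

The argument here adapts ideas of Ferry \cite{Fe}. We use the Eventual Hurewicz Theorem \cite[Section 0.8]{DV}: there is $m=m(n)$ such that, if $A_1\subset\dots\subset A_m$ are connected ANRs and each inclusion is trivial on $\pi_1$ and on reduced integral homology, then $A_1\to A_m$ is trivial on $\pi_i$ for $i\leq n$.

\begin{lemma}\label{lem-A1}
Given $N_0$ and $\delta>0$, there is $\sigma>0$ such that, for $p_1,h,g$ as in Proposition~\ref{prop-cover}, $p_1$ is a composition of coverings $N_1\to N\to N_0$ and $g$ lifts to a $\delta$-equivalence $\wtg\colon M\to N$.
\end{lemma}

\begin{proof}
Write $o(1)$ for bounds which depend only on $N_0$ and $\sigma$, and tend to $0$ with $\sigma$. Let $N\to N_0$ be the covering corresponding to $g_*\pi_1(M)$, and let $\wtg$ be the lift of $g$. There is a homotopy from $gh$ to $p_1$ with tracks of size $o(1)$. It lifts to a homotopy from $\wtg h$ to a covering map $p'\colon N_1\to N$. Lifting once more, we get a homotopy of size $o(1)$ from $\id$ to a map $j\colon N_1\to N_1$ with $p'j=\wtg h$.

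Let $M'=\{(w,y)\in M\times N_1\mid\wtg(w)=p'(y)\}$. This finite covering of $M$ is connected, since $\wtg$ is onto on $\pi_1$. Let $g'\colon M'\to N_1$ be the projection, and put $h'=(h,j)$. Then $g'h'=j\simeq\id$. So $h'$ is onto on mod $2$ cohomology. It therefore has mod $2$ degree one, and by duality is an isomorphism on mod $2$ cohomology. By Wu's formula, $h'$ and $g'$ preserve the first Stiefel--Whitney class. Their degrees with twisted integer coefficients are thus defined, and both are $\pm1$. In particular $h'$ and $g'$ are onto.

Let $O_1\Subset O_2\Subset O_3$ be concentric balls in a chart of $N_0$. Identify them with their lifts to one sheet of $N_1$, and put $W_i=g'^{-1}(O_i)$. If $\sigma$ is small, in terms of the three balls only, then
\[
h'^{-1}(W_1)\subset O_2\quad\text{and}\quad h'(O_2)\subset W_3.
\]
So $W_1$ is non-empty and lies in a single component $W^*$ of $W_3$. Let $W$ be a component of $W_1$. It is orientable, and $h'\colon h'^{-1}(W)\to W$ is a proper map of degree $\pm1$. By duality this map is onto on integral homology. Its composition with $W\subset W^*$ factors through the ball $O_2$. Hence $W\to W^*$ is trivial on reduced homology.

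Moreover, $h'|O_2$ lifts to the universal covering of $W^*$. So $h'^{-1}(W)\to W$ factors through the restriction of this covering to $W$. All components of the restriction have the same number $d$ of sheets, namely the order of the image of $\pi_1(W)$ in $\pi_1(W^*)$. The degree of $h'^{-1}(W)\to W$ is then zero if $d=\infty$, and is divisible by $d$ otherwise. Thus $d=1$, and $W\to W^*$ is trivial on $\pi_1$.

The preimage under $g'$ of a sheet of $N_1$ is homeomorphic to the preimage under $\wtg$ of the corresponding sheet of $N$. Apply the Eventual Hurewicz Theorem to chains of concentric balls, in finitely many charts of $N_0$. We find that for each $r>0$ there is $r'>0$ such that the following holds for all small $\sigma$, with $r'$ and the bound on $\sigma$ depending only on $N_0$ and $r$. For all $y\in N$, the set $\wtg^{-1}(B(y,r'))$ is non-empty, and any map into it of a sphere of dimension at most $n$ is null-homotopic in $\wtg^{-1}(B(y,r))$.

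Induction over the skeleta of a fine triangulation now gives the usual lifting property; compare \cite{La}. Namely, let $(K,L)$ be a compact polyhedral pair of dimension at most $n+1$, and let $a\colon K\to N$ and $b\colon L\to M$ satisfy $d(\wtg b,a|L)=o(1)$. Then $b$ extends over $K$ with $d(\wtg b,a)=o(1)$.

Both $N$ and $M$ are dominated, by arbitrarily small homotopies, by $n$-dimensional polyhedra. Applying the lifting property to a polyhedron dominating $N$, we get $k\colon N\to M$ with $d(\wtg k,\id)=o(1)$. Hence $\wtg k\simeq\id$ with tracks of size $o(1)$. Applying it to $(K\times[0,1],K\times\{0,1\})$, where $K$ dominates $M$, we get a homotopy $k\wtg\simeq\id$ whose tracks have images of size $o(1)$.
\end{proof}

\subsection{From equivalences to homeomorphisms}

By the $\alpha$-approximation theorem, for each $N\in\cM(n)$ there is $\delta>0$ such that any $M\in\cM(n)$ admitting a $\delta$-equivalence to $N$ is homeomorphic to $N$. This is due to Chapman and Ferry \cite{CF} for $n\geq5$, and to Ferry and Weinberger \cite{FW} for $n=4$. For $n=3$ it is due to Jakobsche \cite{Ja}, given the Poincar\'e Conjecture. It settles the case of Proposition~\ref{prop-cover} in which $p_1$ is a homeomorphism. The case $n\leq2$ follows from Lemma~\ref{lem-A1} and the classification of curves and surfaces.

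For $n\geq4$ we need a $\delta$ which is uniform over the coverings of $N_0$, and we obtain it from two further theorems. A map is a \emph{$\delta$-fibration} if every homotopy with a given initial lift can be lifted with error less than $\delta$. It is an \emph{approximate fibration} if this holds for all $\delta>0$.

\begin{thm}[Chapman \cite{Ch}; see also {\cite[Theorem 3.18]{HK}}]\label{thm-chapman}
Given a closed manifold $N_0$, an integer $n\geq5$ and $\e>0$, there is $\delta>0$ such that every $\delta$-fibration from a closed $n$-manifold to $N_0$ is $\e$-close to an approximate fibration.
\end{thm}

The second is the five-dimensional thin $h$-cobordism theorem, which we need only with Euclidean control. A \emph{$(\delta,h)$-cobordism} is one which deforms into each of its two ends by homotopies whose tracks have size less than $\delta$ in the control space. The control map is \emph{$(\delta,1)$-connected} if maps of relative $2$-complexes lift with error less than $\delta$.

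\begin{thm}[Quinn \cite{Qu}; {\cite[Section 7.2]{FQ}}]\label{thm-quinn}
For each $\e>0$ there is $\delta>0$ with the following property. Let $(V;\partial_0V,\partial_1V)$ be a $5$-dimensional cobordism with a proper map $e\colon V\to B_4\subset\mR^4$. Suppose that, over $D_3$, it is a $(\delta,h)$-cobordism and $e$ is $(\delta,1)$-connected. Then $V$ has an $\e$-product structure over $D_2$. That is, there is an open set $U\subset\partial_0V$ and an embedding of cobordisms $U\times[0,1]\to V$, the identity on $U\times\{0\}$, whose image contains $e^{-1}(D_2)$ and whose arcs have $e$-images of diameter less than $\e$.
\end{thm}

Together with Lemma~\ref{lem-A1}, the next lemma completes the proof of Proposition~\ref{prop-cover}. In dimension four we cross with a circle and use Quinn's theorem, following the strategy of \cite{FW}.

\begin{lemma}\label{lem-A2}
Let $n\geq4$, $N_0\in\cM(n)$ and $\e>0$. There is $\delta>0$ such that, for every finite connected covering $p\colon N\to N_0$, every $\delta$-equivalence $\wtg\colon M\to N$ with $M\in\cM(n)$ is $\e$-close to a homeomorphism.
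\end{lemma}

\begin{proof}
Put $g=p\wtg$. Now $o(1)$ denotes bounds which depend only on $N_0$ and $\delta$, and tend to $0$ with $\delta$.

\emph{The case $n\geq5$.} The map $g$ is an $o(1)$-fibration. Indeed, a homotopy in $N_0$ lifts to $N$, and can be composed with the homotopy inverse $k$; the initial map is then corrected by means of $k\wtg\simeq\id$. By Theorem~\ref{thm-chapman}, $g$ is homotopic to an approximate fibration, with tracks of size $o(1)$. Lifting this homotopy deforms $\wtg$ to an approximate fibration $M\to N$ which is a homotopy equivalence. By the exact sequence of Coram and Duvall \cite{CD}, its fibers have trivial shape. So it is a cell-like map, and by Siebenmann's theorem \cite{Si} it is a uniform limit of homeomorphisms.

\emph{The case $n=4$: local embeddings.} Apply the previous case to $\wtg\times\id\colon M\times\mS^1\to N\times\mS^1$, and pass to infinite cyclic coverings. We obtain a homeomorphism $H\colon M\times\mR\to N\times\mR$ within $o(1)$ of $\wtg\times\id$. Let
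\[
V=(N\times[0,\infty))\cap H(M\times(-\infty,1]),
\]
and let $e\colon V\to N$ be the projection. Then $V$ is a compact cobordism from $N\times\{0\}$ to $H(M\times\{1\})$.

The set $N\times[0,\infty)$ retracts to $V$ along the lines $H(\{w\}\times\mR)$, and the set $H(M\times(-\infty,1])$ retracts to $V$ along the lines $\{y\}\times\mR$. Lines of either kind have projections to $N$ of size $o(1)$. Composing these retractions with the linear deformations of the two sets to their boundaries shows that $V$ is an $(o(1),h)$-cobordism over $N$. As $e$ is a homeomorphism on $N\times\{0\}$, it is also $(o(1),1)$-connected.

For $A\subset N_0$, let $A^r$ be its open $r$-neighborhood. Call a compact set $A$ \emph{good} if there is $r>0$, independent of $N$, $M$ and $\wtg$, such that for small $\delta$ the restriction of $\wtg$ to $g^{-1}(A^r)$ is within $o(1)$ of an open embedding into $N$. Given a chart $\mR^4\subset N_0$, apply Theorem~\ref{thm-quinn} over each sheet of $p^{-1}(B_4)$. Following the arcs of the product structures from $H(M\times\{1\})$ to $N\times\{0\}$ shows that the unit ball of the chart is good.

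\emph{The case $n=4$: gluing.} It remains to show that $A\cup C$ is good when $A$ is good and $C$ is the unit ball of a chart. For then $N_0$ is good, and an open embedding $M\to N$ is a homeomorphism.

Let $a$ and $c$ be the embeddings of $g^{-1}(A^{5s})$ and $g^{-1}(C^{5s})$, where $s>0$ is fixed so small that $C^{5s}$ lies in a compact part of the chart. For small $\delta$, the image of $c$ contains $p^{-1}(C^{4s})$. Indeed, let $y$ be a point of that set. The image meets the connected ball $B(y,s/2)$, because $\wtg$ is onto, and the intersection is both open and closed in the ball.

Thus $ac^{-1}$ is an embedding of $p^{-1}(A^{4s}\cap C^{4s})$ within $o(1)$ of the inclusion. Apply Theorem~\ref{thm-EK} on each sheet, noting that all sheets are copies of one subset of $\mR^4$. We get a homeomorphism $\Theta$ of $N$, within $o(1)$ of the identity, which equals $ac^{-1}$ on $p^{-1}(A^{3s}\cap C^{3s})$.

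The maps $a$ and $\Theta c$ agree on $g^{-1}(A^{2s}\cap C^{2s})$. So they define an open map on $g^{-1}(A^{2s}\cup C^{2s})$ within $o(1)$ of $\wtg$. It is injective on $g^{-1}(A^s\cup C^s)$: two points there with the same image have $g$-images within $o(1)$ of each other, and so lie together in $g^{-1}(A^{2s})$ or in $g^{-1}(C^{2s})$. Hence $A\cup C$ is good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} F.~Alcalde Cuesta, \'A.~Lozano Rojo and M.~Macho Stadler, \emph{Transversely Cantor laminations as inverse limits}, Proc. Amer. Math. Soc. 139 (2011), 2615--2630.

\bibitem{Al} P.~Alexandroff, \emph{Untersuchungen \"uber Gestalt und Lage abgeschlossener Mengen beliebiger Dimension}, Ann. of Math. 30 (1928), 101--187.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, European Math. Soc., 2015.

\bibitem{Bing} R.H.~Bing, \emph{A simple closed curve is the only homogeneous bounded plane continuum that contains an arc}, Canad. J. Math. 12 (1960), 209--230.

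\bibitem{BJ} R.H.~Bing and F.B.~Jones, \emph{Another homogeneous plane continuum}, Trans. Amer. Math. Soc. 90 (1959), 171--192.

\bibitem{Ch} T.A.~Chapman, \emph{Approximation results in topological manifolds}, Mem. Amer. Math. Soc. 34 (1981), no.~251.

\bibitem{CF} T.A.~Chapman and S.~Ferry, \emph{Approximating homotopy equivalences by homeomorphisms}, Amer. J. Math. 101 (1979), 583--607.

\bibitem{CK} J.~Cheeger and J.~Kister, \emph{Counting topological manifolds}, Topology 9 (1970), 149--151.

\bibitem{CH} A.~Clark and S.~Hurder, \emph{Homogeneous matchbox manifolds}, Trans. Amer. Math. Soc. 365 (2013), 3151--3191.

\bibitem{CHL0} A.~Clark, S.~Hurder and O.~Lukina, \emph{Voronoi tessellations for matchbox manifolds}, arXiv:1107.1910.

\bibitem{CHL1} A.~Clark, S.~Hurder and O.~Lukina, \emph{Manifold-like matchbox manifolds}, arXiv:1704.04402.

\bibitem{CHL2} A.~Clark, S.~Hurder and O.~Lukina, \emph{Pro-groups and generalizations of a theorem of Bing}, arXiv:1811.00288.

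\bibitem{CD} D.~Coram and P.~Duvall, \emph{Approximate fibrations}, Rocky Mountain J. Math. 7 (1977), 275--288.

\bibitem{DV} R.~Daverman and G.~Venema, \emph{Embeddings in manifolds}, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.

\bibitem{DH} E.~Dyer and M.-E.~Hamstrom, \emph{Completely regular mappings}, Fund. Math. 45 (1958), 103--118.

\bibitem{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem{Ef} E.~Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{Ei} S.~Eilenberg, \emph{Sur les transformations \`a petites tranches}, Fund. Math. 30 (1938), 92--95.

\bibitem{Fe} S.~Ferry, \emph{Homotoping $\e$-maps to homeomorphisms}, Amer. J. Math. 101 (1979), 567--582.

\bibitem{FW} S.~Ferry and S.~Weinberger, \emph{Curvature, tangentiality, and controlled topology}, Invent. Math. 105 (1991), 401--414.

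\bibitem{FO} R.~Fokkink and L.~Oversteegen, \emph{Homogeneous weak solenoids}, Trans. Amer. Math. Soc. 354 (2002), 3743--3755.

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem{He} W.~Heil, \emph{On $P^2$-irreducible $3$-manifolds}, Bull. Amer. Math. Soc. 75 (1969), 772--775.

\bibitem{HK} B.~Hughes and Q.~Khan, \emph{Dihedral manifold approximate fibrations over the circle}, Geom. Dedicata 148 (2010), 205--243.

\bibitem{Ja} W.~Jakobsche, \emph{Approximating homotopy equivalences of $3$-manifolds by homeomorphisms}, Fund. Math. 130 (1988), 157--168.

\bibitem{La} R.C.~Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem{MS} S.~Marde\v{s}i\'c and J.~Segal, \emph{$\e$-mappings onto polyhedra}, Trans. Amer. Math. Soc. 109 (1963), 146--164.

\bibitem{McC} M.C.~McCord, \emph{Inverse limit sequences with covering maps}, Trans. Amer. Math. Soc. 114 (1965), 197--209.

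\bibitem{Mi} E.~Michael, \emph{Continuous selections II}, Ann. of Math. 64 (1956), 562--580.

\bibitem{Qu} F.~Quinn, \emph{Ends of maps III: dimensions $4$ and $5$}, J. Differential Geom. 17 (1982), 503--521.

\bibitem{Si} L.~Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem{To} J.~Tollefson, \emph{The compact $3$-manifolds covered by $S^2\times R^1$}, Proc. Amer. Math. Soc. 45 (1974), 461--462.

\end{thebibliography}

\end{document}
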